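# A short proof of formality in the Deligne–Langlands correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antor lifted the Deligne–Langlands correspondence to an equivalence of triangulated categories by proving that the dg endomorphism algebra of a Springer sheaf is formal. We give a short proof. The algebra realizing formality is written down explicitly, using upper triangular 2×2 matrices acting on one mapping cone. No reduction modulo $p$, Frobenius action on a dg algebra, locally finite model or $A_\infty$-structure is needed. The argument is the same over every algebraically closed field.

## 1. Introduction

### 1.1. Statements

Let $k$ be an algebraically closed field, $\ell$ a prime invertible in $k$, and $\Lambda=\overline{\mathbb Q}_\ell$. Sheaf functors are derived, and fibre products of varieties are given their reduced structure. A triangulated subcategory is *thick* if it is closed under direct summands. For a dg algebra $R$, let $D_{\rm perf}(R)$ be the thick subcategory generated by $R$ in the derived category $D(R)$ of left dg modules.

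Let $\mu_i:X_i\to Y$ be finitely many proper morphisms of $k$-varieties, with $X_i$ smooth and connected of dimension $d_i$. Put

$$
S=\bigoplus_i\mu_{i*}\Lambda[d_i]\in D^b_c(Y,\Lambda),\qquad
E=\bigoplus_n E^n,\quad E^n=\operatorname{Hom}(S,S[n]).
$$

We regard $E$ as a dg algebra with zero differential. By the decomposition theorem [BBD], $S$ is a finite direct sum of shifts of simple perverse sheaves. Let $D_{\rm Spr}(Y)$ be the full triangulated subcategory generated by these simple perverse sheaves.

The main example has $k=\mathbb C$; fix an isomorphism $\Lambda\cong\mathbb C$. Let $G$ be a connected reductive group with simply connected derived subgroup, and let $(s,q)\in G\times\mathbb G_m$ be any semisimple element. Let $\tilde{\mathcal N}\to\mathcal N$ be the Springer resolution, with $t\in\mathbb G_m$ acting by $t^{-1}$. Take $Y$ to be the fixed locus $\mathcal N^{(s,q)}$, and the $X_i$ to be the connected components of $\tilde{\mathcal N}^{(s,q)}$.

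Let $\mathcal H_{(s,q)}$ be the affine Hecke algebra modulo the ideal generated by the kernel of the central character attached to $(s,q)$. The classical theorem of Kazhdan–Lusztig and Ginzburg gives an algebra isomorphism

$$
\mathcal H_{(s,q)}\cong E. \tag{1}
$$

See [CG, 8.1.5 and 8.6.7], and [BBD, 6.1.2] for the comparison of classical and $\ell$-adic sheaves. This isomorphism defines the grading on $\mathcal H_{(s,q)}$, so it is part of the statement of the main theorem.

**Theorem A** (Antor [A]). *Give $\mathcal H_{(s,q)}$ the grading (1) and the zero differential. There is an equivalence of triangulated categories*

$$
D_{\rm Spr}(\mathcal N^{(s,q)})^{\rm op}\simeq D_{\rm perf}(\mathcal H_{(s,q)})
$$

*sending $S$ to the free module $\mathcal H_{(s,q)}$.*

We deduce this from a general statement. An *affine paving* of a variety $Z$ is a chain of closed subvarieties $\varnothing=Z_0\subset\dots\subset Z_N=Z$ such that each $Z_r\setminus Z_{r-1}$ is an affine space.

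**Theorem B.** *Let $k$ be any algebraically closed field in which $\ell$ is invertible. Suppose that each $Z_{ij}=X_i\times_YX_j$ has an affine paving. Then $\operatorname{REnd}(S)$ is formal, and there is a triangulated equivalence $D_{\rm Spr}(Y)^{\rm op}\simeq D_{\rm perf}(E)$ sending $S$ to $E$.*

Theorem B also contains Antor's formality theorems for all "morphisms of Springer type", in characteristic zero and in positive characteristic (§5).

### 1.2. Previous proofs, and what is new

The principle that purity implies formality goes back to [DGMS], [D] and [Su, Theorem 12.7]. Given an automorphism acting by $\xi^n$ on $H^n$, one would like to split a dg algebra into generalized eigenspaces and truncate each of them. The difficulty is that an automorphism of an infinite-dimensional algebra need not give such a splitting.

Antor's proof has four stages:

1. Compute the action of Frobenius on $E$ over a finite field, using Chow groups of Steinberg varieties [A, §§2–3].
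2. Lift this action to a strict automorphism of a dg algebra [A, §4.4].
3. Replace that algebra by one on which Frobenius is locally finite, using a theorem of Polishchuk–Van den Bergh [PV, Theorem B.1.2]. Then split and truncate.
4. Pass to characteristic zero by spreading out, generic base change and strictly henselian rings [A, §5].

Stage 3 can be replaced by homotopy transfer and an inductive removal of higher products [DH], or by obstruction theory [Em]. Related formality theorems have been proved using mixed sheaves [R], mixed Hodge theory [W], [Li, Appendix A], and motives [ES], [Eb]. For the $\ell$-adic statement, [Eb] refers back to the arguments of [R] and [A].

**The new step is the construction in Lemma 1, which replaces stages 2 and 3.** We do not split the algebra. We use homotopy eigenspaces, which always exist and can be multiplied as matrices. The $p$-th one has two copies of $E^p$ in its cohomology, in degrees $p$ and $p+1$. The truncation, which the classical argument performs anyway, discards the second copy. The whole verification is one long exact sequence.

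The only input to this construction is an isomorphism in the derived category. An automorphism of the field $k$ supplies it, so stage 4 is unnecessary. Stage 1 becomes a short computation with compactly supported cohomology.

Several ideas used here are known:

- The truncation is the usual one for pure bigraded algebras; see [ABG, Lemma 9.5.3].
- Products on cones are familiar from Deligne–Beilinson cohomology [Be].
- Galois automorphisms in characteristic zero are used to prove formality of cochain algebras in [CH] and [DH].
- The paving of Steinberg varieties is standard; see [Eb, §4].

No result of [A], and no existing formality criterion, is used in the proof.

### 1.3. Standard facts used

As in [A], we view $D^b_c(Y,\Lambda)$ as a full triangulated subcategory of $D^+(\operatorname{Sh}(Y))$, where $\operatorname{Sh}(Y)$ is the abelian category of pro-étale sheaves of $\Lambda$-modules [BS, §6.8]. This category has enough injectives and depends only on the underlying scheme of $Y$.

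Besides proper base change and the perverse t-structure, we use the following facts. For (F1)–(F3), see [SGA4, XVII–XVIII]. Cohomology has coefficients in $\Lambda$ unless stated otherwise.

**(F1)** For $U\subset Z$ open there is a long exact sequence

$$
\cdots\to H^n_c(U)\to H^n_c(Z)\to H^n_c(Z\setminus U)\to\cdots.
$$

Also $H^n_c(Z)=0$ for $n>2\dim Z$, and $H^n_c(\mathbb A^m)=0$ for $n\ne2m$.

**(F2)** For $Z$ irreducible of dimension $m$, the trace is a canonical isomorphism $H^{2m}_c(Z)\cong\Lambda(-m)$.

**(F3)** For $X$ smooth and connected of dimension $d$, and $F\in D^b_c(X,\Lambda)$, the natural pairing

$$
\operatorname{Hom}(F,\Lambda[m])\times H^{2d-m}_c(X,F)\to H^{2d}_c(X)
$$

is perfect.

**(F4)** Restriction along a quasi-isomorphism of dg algebras $A\to R$ is an equivalence $D(R)\simeq D(A)$, taking $R$ to an object isomorphic to $A$ [BL, 10.12.5.1].

**(F5)** Idempotents split in a triangulated category with a bounded t-structure [LC]. In particular they split in $D^b_c(Y,\Lambda)$.

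## 2. Formality from a mapping cone

In this section $S$ denotes an arbitrary object of $D^+(\mathcal A)$, where $\mathcal A$ is a $\Lambda$-linear abelian category with enough injectives. Represent $S$ by a bounded below complex of injectives $I$. Put

$$
R=\operatorname{REnd}(S)=\operatorname{Hom}^\bullet(I,I),\qquad E=H^*(R),
$$

so that $E^n=\operatorname{Hom}(S,S[n])$.

**Lemma 1.** *Let $\Sigma:\mathcal A\to\mathcal A$ be an exact $\Lambda$-linear functor, and let $\alpha:\Sigma S\to S$ be an isomorphism in $D^+(\mathcal A)$. Suppose that $\xi\in\Lambda^\times$ is not a root of unity and that*

$$
\alpha[n]\circ\Sigma(e)=\xi^n\,e\circ\alpha\qquad\text{for all }n\text{ and all }e\in E^n. \tag{2}
$$

*Then there are quasi-isomorphisms of unital dg algebras $R\leftarrow A\to E$.*

*Proof.* Let $M=\operatorname{Hom}^\bullet(\Sigma I,I)$. Since $I$ is a bounded below complex of injectives, $H^n(M)=\operatorname{Hom}(\Sigma S,S[n])$. Thus $e\mapsto e\circ\alpha$ identifies $E^n$ with $H^n(M)$, and $\alpha$ is represented by a chain map $a:\Sigma I\to I$. Let $K$ be the cone of $a$:

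$$
K^m=I^m\oplus\Sigma I^{m+1},\qquad
d_K=\begin{pmatrix}d_I&a\\0&-\Sigma d_I\end{pmatrix}.
$$

*Step 1: the matrices.* For $p,n\in\mathbb Z$, let $C_p^n$ be the space of degree $n$ endomorphisms of $K$ of the form

$$
[f,h]_p=\begin{pmatrix}f&h\\0&(-1)^n\xi^{-p}\,\Sigma f\end{pmatrix},
\qquad f\in R^n,\ h\in M^{n-1}.
$$

Matrix multiplication shows that $C_pC_r\subset C_{p+r}$, and $1\in C_0$. The differential $dx=d_Kx-(-1)^nxd_K$ of $\operatorname{Hom}^\bullet(K,K)$ satisfies

$$
d[f,h]_p=\big[\,df,\ \ dh-(-1)^n\big(f\circ a-\xi^{-p}a\circ\Sigma f\big)\,\big]_p. \tag{3}
$$

So each $C_p$ is a subcomplex, and the external direct sum $\bigoplus_pC_p$ is a dg algebra. Taking the upper left entry gives a homomorphism of dg algebras $\rho:\bigoplus_pC_p\to R$.

*Step 2: their cohomology.* The map $\rho:C_p\to R$ is surjective. Its kernel is $M$ with degrees raised by one. By (3) and (2), the connecting map $E^n\to H^n(M)=E^n$ is multiplication by $\pm(1-\xi^{n-p})$. We obtain exact sequences

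$$
E^{n-1}\xrightarrow{\ 1-\xi^{n-1-p}\ }E^{n-1}\longrightarrow H^n(C_p)
\xrightarrow{\ \rho\ }E^n\xrightarrow{\ 1-\xi^{n-p}\ }E^n.
$$

For $n<p$, both scalars are nonzero. For $n=p$, the first is nonzero and the second is zero. Hence

$$
H^n(C_p)=0\quad(n<p),\qquad \rho:H^p(C_p)\xrightarrow{\ \sim\ }E^p. \tag{4}
$$

*Step 3: truncation.* Let $A_p=\tau_{\le p}C_p$. This subcomplex consists of all of $C_p^n$ for $n<p$, the cocycles for $n=p$, and zero for $n>p$. A product of cocycles is a cocycle, so $A=\bigoplus_pA_p$ is a unital dg subalgebra of $\bigoplus_pC_p$.

By (4), $A_p$ has cohomology only in degree $p$, where $\rho$ identifies it with $E^p$. So $\rho:A\to R$ is a quasi-isomorphism.

Define $\varepsilon:A\to E$ as follows. On $A_p^p$, send $x$ to the class of the cocycle $\rho(x)$. On $A_p^n$ with $n<p$, let $\varepsilon$ be zero. This map kills coboundaries and preserves the unit. It is multiplicative: if $n\le p$ and $m\le r$, then $n+m=p+r$ only when $n=p$ and $m=r$. By (4), it is a quasi-isomorphism. ∎

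## 3. One automorphism of the ground field

Assume the hypotheses of Theorem B, and choose an affine paving of each $Z_{ij}$. We construct $\Sigma$, $\alpha$ and $\xi$ satisfying (2).

### 3.1. Choosing the automorphism

Choose a finitely generated subfield $k_0\subset k$ over which the following finitely many objects are defined: the morphisms $\mu_i:X_i\to Y$, the varieties $Z_{ij}$, and the closures of their cells.

A finitely generated field contains only finitely many roots of unity. Adjoining all $\ell$-power roots of unity to $k_0$ therefore gives an infinite Galois extension. The cyclotomic character $\kappa$ embeds its Galois group in $\mathbb Z_\ell^\times$, whose torsion subgroup is finite. So this Galois group has an element of infinite order.

Extend that element to an automorphism $\sigma$ of the algebraically closed field $k$. Choose $\xi\in\Lambda^\times$ with

$$
\xi^2=\kappa(\sigma)^{-1}.
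$$

Then $\xi$ is not a root of unity, and $\sigma$ acts on $\Lambda(-m)$ by $\xi^{2m}$.

We recall the usual Galois action. A variety defined over $k_0$ has the scheme automorphism $\mathrm{id}\times\operatorname{Spec}\sigma$. Pullback along it is an exact functor $\sigma^*$ on sheaves. This functor is $\Lambda$-linear, since $\sigma$ acts on the ground field and not on the coefficients.

There is a canonical isomorphism $\sigma^*\Lambda\cong\Lambda$, and $\sigma^*$ commutes with direct and inverse images along morphisms defined over $k_0$. Every complex $F$ obtained from $\Lambda$ by these operations thus has a canonical isomorphism $\alpha_F:\sigma^*F\to F$ in the derived category. For such complexes, $\sigma$ acts on compactly supported cohomology, and it acts on $\operatorname{Hom}(F,F'[m])$ by

$$
\sigma(e)=\alpha_{F'}[m]\circ\sigma^*(e)\circ\alpha_F^{-1}.
$$

Restriction, adjunction, base change, the trace and the pairing (F3) are all equivariant. This is transport of structure: $\sigma$ gives an automorphism of the whole diagram of schemes involved.

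### 3.2. Computing its action

**Lemma 2.** *The automorphism $\sigma$ acts on $H^n_c(Z_{ij})$ by the scalar $\xi^n$.*

*Proof.* Write $Z=Z_{ij}$, with paving $(Z_r)$ and cells $U_r=Z_r\setminus Z_{r-1}$. Consider the equivariant restriction map

$$
H^n_c(Z)\longrightarrow\bigoplus_{r:\ 2\dim U_r=n}H^n_c(\overline{U_r}).
$$

By (F2), $\sigma$ acts on the target by $\xi^n$. It suffices to show that the map is injective.

Let $x\ne0$, and take the least $r$ with $x|_{Z_r}\ne0$. By (F1), $x|_{Z_r}$ is the image of a nonzero class $u\in H^n_c(U_r)$, and so $n=2\dim U_r$. Then $x|_{\overline{U_r}}$ is the image of $u$ under $H^n_c(U_r)\to H^n_c(\overline{U_r})$. This last map is bijective by (F1), because $\overline{U_r}\setminus U_r$ has dimension less than $\dim U_r$. Thus $x|_{\overline{U_r}}\ne0$. ∎

**Lemma 3.** *There is an isomorphism $\alpha:\sigma^*S\to S$ satisfying (2) with $\Sigma=\sigma^*$.*

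*Proof.* Put $F_i=\mu_{i*}\Lambda$. Let $\pi:Z_{ij}\to X_j$ be the projection, which is proper. Adjunction and proper base change give

$$
\operatorname{Hom}(F_i,F_j[m])=\operatorname{Hom}(\mu_j^*F_i,\Lambda[m])
=\operatorname{Hom}(\pi_*\Lambda,\Lambda[m]).
$$

By (F3) there is therefore an equivariant perfect pairing

$$
\operatorname{Hom}(F_i,F_j[m])\times H_c^{2d_j-m}(Z_{ij})\longrightarrow H_c^{2d_j}(X_j).
$$

The automorphism $\sigma$ acts on the second factor by $\xi^{2d_j-m}$ (Lemma 2) and on the target by $\xi^{2d_j}$ (F2). So it acts on the first factor by $\xi^m$.

Set $\alpha=\bigoplus_i\xi^{-d_i}\alpha_{F_i}[d_i]$. A component $e:F_i[d_i]\to F_j[d_j+n]$ of an element of $E^n$ is a class of degree $m=n+d_j-d_i$ from $F_i$ to $F_j$. Hence

$$
\alpha[n]\circ\sigma^*(e)\circ\alpha^{-1}
=\xi^{-d_j}\,\xi^{n+d_j-d_i}\,\xi^{d_i}\,e=\xi^ne. \qquad ∎
$$

## 4. Proof of Theorem B

Choose a bounded below injective resolution $I$ of $S$ in $\operatorname{Sh}(Y)$, and let $R=\operatorname{Hom}^\bullet(I,I)$. By Lemmas 1 and 3, $R$ is formal. By (F4), there is an equivalence $D_{\rm perf}(R)\simeq D_{\rm perf}(E)$ taking $R$ to $E$. What remains is the usual Morita argument.

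First, $D_{\rm Spr}(Y)$ is the thick subcategory of $D^b_c(Y,\Lambda)$ generated by $S$. To see this, let $\mathcal T$ consist of the complexes whose perverse cohomology sheaves have all their composition factors among the simple constituents of $S$. The category $\mathcal T$ is thick and contains these constituents. Truncation triangles and composition series build each of its objects from them. So $D_{\rm Spr}(Y)=\mathcal T$ is thick. It contains $S$, and its generators are summands of shifts of $S$, which proves the claim.

Now consider the triangulated functor

$$
\Phi=\operatorname{Hom}^\bullet(-,I):D_{\rm Spr}(Y)^{\rm op}\to D(R).
$$

It sends $S$ to $R$, so it lands in $D_{\rm perf}(R)$. It is bijective on morphisms between shifts of $S$: on both sides these are the groups $H^n(R)$, and $\Phi$ induces the identity up to sign. The condition that $\Phi$ be bijective on $\operatorname{Hom}(F,F'[n])$ for all $n$ is stable under shifts, cones and summands in each variable. Hence $\Phi$ is fully faithful.

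The essential image of $\Phi$ is a triangulated subcategory containing $R$. It is closed under summands, because idempotents split in $D_{\rm Spr}(Y)$ by (F5). So it is all of $D_{\rm perf}(R)$. ∎

## 5. Springer sheaves and the proof of Theorem A

Let $L$ be a connected reductive group over $k$, with Borel subgroup $B$ and Weyl group $W$. Let $V$ be a finite-dimensional representation of $L$, and let $V_i\subset V$ be finitely many $B$-stable subspaces. The associated *morphisms of Springer type* are the projections

$$
\mu_i:\ X_i=L\times^BV_i=\{(gB,v)\in L/B\times V: v\in gV_i\}\longrightarrow V.
$$

Each $X_i$ is a vector bundle over $L/B$, hence smooth and connected. Each $\mu_i$ is proper, since $L/B$ is projective.

**Lemma 4.** *Each $Z_{ij}=X_i\times_VX_j$ has an affine paving. Hence Theorem B applies to every finite family of morphisms of Springer type.*

*Proof.* We have $Z_{ij}=\{(gB,g'B,v):v\in gV_i\cap g'V_j\}$. For $w\in W$, let $\dot w$ be a representative and $|w|$ the length. The Bruhat decomposition provides a subgroup $N_w\subset B$, isomorphic as a variety to $\mathbb A^{|w|}$, such that $b\mapsto b\dot wB$ is an isomorphism $N_w\to BwB/B$.

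For $u,w\in W$, let $Z(u,w)$ be the locally closed subset where $g\in BuB$ and $g^{-1}g'\in BwB$. These subsets partition $Z_{ij}$. Since $V_i$ is $B$-stable, we have a morphism

$$
N_u\times N_w\times(V_i\cap\dot wV_j)\to Z(u,w),\qquad
(b,b',v)\mapsto(b\dot uB,\ b\dot ub'\dot wB,\ b\dot ub'v).
$$

It is an isomorphism: one recovers $b$ from the first coordinate, then $b'$ from the second, then $v$ from the third. So $Z(u,w)$ is an affine space.

By the closure relations for Bruhat cells, the boundary of $Z(u,w)$ lies in pieces with smaller $|u|+|w|$. Listing the pieces in order of increasing $|u|+|w|$ gives an affine paving. ∎

*Proof of Theorem A.* Let $\mathcal B$ be the variety of Borel subgroups of $G$. For $B'\in\mathcal B$, let $\mathfrak n(B')$ be the Lie algebra of its unipotent radical. Put

$$
L=Z_G(s),\qquad V=\{x\in\operatorname{Lie}G:\operatorname{Ad}(s)x=qx\}.
$$

Then $\mathcal N^{(s,q)}=\mathcal N\cap V$, and

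$$
\tilde{\mathcal N}^{(s,q)}=\{(B',x):B'\in\mathcal B^s,\ x\in V\cap\mathfrak n(B')\}.
$$

We use a classical fact [CG, 8.8.7]. The group $L$ is connected and reductive, and each connected component of $\mathcal B^s$ is $L$-equivariantly isomorphic to $L/B$, where $B$ is a Borel subgroup of $L$.

Let $B_i$ be the point of the $i$-th component corresponding to the base point of $L/B$. Then $V_i=V\cap\mathfrak n(B_i)$ is $B$-stable. For $g\in L$, the fibre of $\tilde{\mathcal N}^{(s,q)}$ over $gB_ig^{-1}$ is $gV_i$. So the connected components of $\tilde{\mathcal N}^{(s,q)}$ are the varieties $X_i=L\times^BV_i$.

Their fibre products over the closed subvariety $\mathcal N^{(s,q)}\subset V$ equal their fibre products over $V$. These have affine pavings by Lemma 4. Theorem B, applied with $Y=\mathcal N^{(s,q)}$, and the identification (1) now give Theorem A. ∎
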